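\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Non-existence of the calibrated local rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the rough Heston model cannot always be calibrated to an arbitrage-free surface of call prices by means of a leverage function. For every choice of the model parameters there is a H\"older continuous local volatility, uniformly as close to a constant as we wish, whose call prices are not reproduced by any Borel leverage function. More generally, if a variance process has an atom at zero for a set of maturities of positive measure, then every smooth local volatility has arbitrarily small continuous perturbations for which the calibration problem has no solution. If the variance is floored, or replaced by multi-factor approximations, any leverage functions that fit these surfaces blow up on sets whose measure stays bounded below.
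\end{abstract}

\section{Introduction}

The local Volterra Heston model is the system
\begin{align}
dS_t&=S_t\,\ell(t,S_t)\sqrt{V_t}\,dB_t,\qquad S_0>0,\label{E:S}\\
V_t&=g_0(t)+\int_0^tK(t-s)\big(-\lambda V_s\,ds+\nu\sqrt{V_s}\,dW_s\big),\label{E:V}
\end{align}
where $\lambda\ge0$, $\nu>0$, the Brownian motions $B$ and $W$ have correlation $\rho\in[-1,1]$, and $\ell$ is a deterministic \emph{leverage function}. For $\ell\equiv1$ it is the Volterra Heston model of \cite{ALP}. The rough Heston model of \cite{ER} corresponds to
\begin{equation}\label{E:rough}
K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\quad\alpha\in(\tfrac12,1),\qquad g_0=V_0+K*\theta,
\end{equation}
with constants $V_0,\theta\ge0$.

Abi Jaber and El Euch \cite{AE} allow general input curves $g_0$, in part to bring the model closer to the market forward variance curve. The leverage function is the standard device for going further and matching all call prices. By the results of Dupire \cite{Dupire} and Gy\"ongy \cite{Gyongy}, a surface with local volatility $\sigma$ is matched when $S$ solves the McKean--Vlasov equation
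\begin{equation}\label{E:MKV}
dS_t=S_t\,\frac{\sigma(t,S_t)}{\sqrt{\E[V_t\mid S_t]}}\,\sqrt{V_t}\,dB_t .
\end{equation}
This equation is routinely solved numerically \cite{GHL}, and recent algorithms accept any variance process that can be simulated \cite{BBHS}. Whether it has a solution is a well-known question. There are positive results in short time \cite{AT}, for variances with finitely many values \cite{JZ,Mustapha}, in a stationary regime \cite{LSZ}, and for modified or regularized equations \cite{BBBS,Djete}. Existence is widely taken for granted \cite{Djete}, and the general case is described as largely open in \cite{FJWZ}.

We prove that for the rough Heston model the answer is negative. Fix any parameters, any smooth local volatility, for instance a constant, and any interval of maturities. Theorems \ref{T:main} and \ref{T:rough} give a H\"older continuous perturbation of this local volatility, supported in that interval and arbitrarily small in the uniform norm, for which no calibrated model exists. The leverage function is only assumed to be Borel, and all weak solutions are allowed. To our knowledge, this is the first non-existence result for \eqref{E:MKV} with a uniformly elliptic $\sigma$ and a variance that vanishes on no time interval. Theorem \ref{T:blowup} shows that the failure is also visible along approximations of the variance or of the surface.

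The cause is the atom of $V_t$ at zero, recently discovered in \cite{BJ,FGW}. The zero set of the rough Heston variance has empty interior, so a large leverage can move every path during every time interval, and the obstruction has to be built on infinitely many scales. At each scale, a slight increase of the local volatility in a box expels from it almost all paths with positive variance. In the limit $\E[V_t\mid S_t=x]$ must vanish for a set of $(t,x)$ of positive measure. The H\"older exponent that we obtain depends only on $\alpha$, but it is small. We do not decide the case of Lipschitz or smooth local volatilities.

Section \ref{S:main} states the results for a general variance process. Section \ref{S:mobile} collects the estimates that every calibrated model satisfies. Section \ref{S:construction} constructs the surface and proves the theorems. Section \ref{S:rough} applies them to \eqref{E:V}, using a bound on small values of the variance proved in Appendix \ref{A:small}.

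\medskip
\noindent\textbf{Notations:} We write $|E|$ for the Lebesgue measure of $E$, and $*$ for convolution on $\R_+$. Smooth means infinitely differentiable. For the kernel in \eqref{E:rough}, $L(dt)=t^{-\alpha}dt/\Gamma(1-\alpha)$ is the resolvent of the first kind, so that $K*L=1$.

\section{Non-existence of the calibrated model}\label{S:main}

Fix $S_0>0$ and $0<T_1<T_2$. A \emph{regular surface} is a function
\[
C(t,x)=\int_0^\infty(y-x)^+q(t,y)\,dy,\qquad t,x>0,
\]
where the $q(t,\cdot)$ are probability densities with mean $S_0$ that converge weakly to $\delta_{S_0}$ as $t\to0$, and where
\[
q=\partial_{xx}C\qquad\text{and}\qquad m=2\,\partial_tC
\]
are continuous and strictly positive on $(0,\infty)^2$. Its local volatility is given by Dupire's formula $\sigma^2=m/(x^2q)$. If $\sigma$ is bounded and bounded away from zero, then $C$ is the call surface of the diffusion $dY=Y\sigma(t,Y)dB$, $Y_0=S_0$. This follows from the superposition principle \cite[Theorem 2.6]{Figalli} and uniqueness in law \cite{SV}, both applied to $\log Y$.

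A \emph{factor} is a nonnegative measurable process $V$ such that $t\mapsto V_t$ is continuous in $L^1$. A Borel function $\ell:\R_+^2\to\R$ \emph{calibrates $V$ to $C$} if some filtered probability space carries a Brownian motion $B$, a progressively measurable process with the law of $V$, and a nonnegative continuous solution $S$ of \eqref{E:S}, such that
\[
\E[(S_t-x)^+]=C(t,x),\qquad t\in[T_1,T_2],\ x>0 .
\]
No condition is placed on the dependence between $V$ and $B$. Our main assumption is
\begin{equation}\label{Z0}\tag{$Z_0$}
\big|\{t\in[T_1,T_2]:\P(V_t=0)>0\}\big|>0 .
\end{equation}
To obtain H\"older continuity we also ask that, for some $\beta\in(0,1]$ and $c<\infty$,
\begin{equation}\label{Z1}\tag{$Z_1$}
\int_{T_1}^{T_2}\P(0<V_t\le\delta)\,dt\le c\,\delta^\beta,\qquad \E|V_t-V_s|\le c\,|t-s|^\beta,
\end{equation}
for all $\delta>0$ and $s,t\in[T_1,T_2]$.

\begin{theorem}\label{T:main}
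Let $V$ be a factor satisfying \eqref{Z0}, let $\bar C$ be a smooth regular surface with local volatility $\bar\sigma$, and let $\eta\in(0,1]$. There are a compact rectangle $\Sigma\subset(T_1,T_2)\times(0,\infty)$ and a regular surface $C$, with local volatility $\sigma$, such that:
\begin{enumerate}[(i)]
\item $C=\bar C$ outside $\Sigma$, and $|\sigma/\bar\sigma-1|\le\eta$ everywhere;
\item no Borel function calibrates $V$ to $C$;
\item under \eqref{Z1}, $\sigma-\bar\sigma$ is H\"older continuous in $(t,x)$ of order $\gamma=\beta^2/64$.
\end{enumerate}
\end{theorem}

We obtain (ii) from a stronger statement about the same surface.

\begin{theorem}\label{T:blowup}
In the setting of Theorem \ref{T:main}, there are $c_*>0$ and smooth regular surfaces $C_n$ satisfying (i), with the following properties. Their local volatilities satisfy $\sigma_n-\sigma\to0$ uniformly, and in $\gamma$-H\"older norm under \eqref{Z1}. Moreover, let $V^n$ be factors, coupled with $V$ so that
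\begin{equation}\label{E:conv}
\sup_{t\in[T_1,T_2]}\E|V^n_t-V_t|\to0,
\end{equation}
and suppose that $\ell_n$ calibrates $V^n$ either to $C$ or to $C_n$. Then
\begin{equation}\label{E:blowup}
\liminf_{n\to\infty}\big|\{(t,x)\in\Sigma:|\ell_n(t,x)|>b\}\big|\ge c_*\qquad\text{for every }b>0 .
\end{equation}
\end{theorem}

Taking $V^n=V$ and $\ell_n=\ell$, and letting $b\to\infty$, gives Theorem \ref{T:main}(ii), since $\ell$ is finite.

\section{Mobile and frozen paths}\label{S:mobile}

To see the mechanism, suppose for a moment that $V$ is constant in time. Call a path \emph{mobile} if $V>0$ and \emph{frozen} otherwise. The function $m$ is the density of expected quadratic variation that the surface prescribes, and mobile paths must supply all of it. Their density $p$ then solves $\partial_tp=\frac12\partial_{xx}m$. If $m$ is larger inside an interval than at its endpoints, mobile paths leave the interval at a rate that does not depend on how many are left. When they are scarce, they are quickly exhausted. We now turn this picture into estimates which remain valid when paths keep switching between the two states.

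Throughout the section, $\ell$ calibrates a factor $V$ to a regular surface $C$, times belong to $[T_1,T_2]$, and $a(t,x)=x^2\ell(t,x)^2$. Since $S_t$ has density $q(t,\cdot)$, for a nonnegative integrable process $Z$ we can define $[Z]$ by
\[
\E[Z_t\,;\,S_t\in dx]=[Z](t,x)\,dx .
\]
We always take jointly measurable versions. We say that locally bounded nonnegative functions $(p,w)$ solve the \emph{forward equation} from time $s$ on an open interval $O$ if, for all $t\ge s$ and all smooth $\varphi$ with compact support in $O$,
\begin{equation}\label{E:fwd}
\int\varphi(x)\big(p(t,x)-p(s,x)\big)dx=\frac12\int_s^t\!\!\int\varphi''(x)\,w(u,x)\,dx\,du .
\end{equation}

\begin{lemma}\label{L:fwd}
We have $a[V]=m$ a.e. For every $A\in\mathcal F_s$, the pair $([\1_A],a[\1_AV])$ solves the forward equation from time $s$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be continuous with compact support in $(0,\infty)$, and put $\varphi(y)=\int(x-y)^+g(x)dx$. Then $\varphi$ is bounded on $\R_+$, $\varphi''=g$, and $\E\varphi(S_t)=\int g(x)(C(t,x)+x-S_0)dx$. It\^o's formula and localization, with bounded and monotone convergence, give
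\[
\E\int_s^tg(S_u)\,a(u,S_u)V_u\,du=2\,\E[\varphi(S_t)-\varphi(S_s)]=\int_s^t\!\!\int g(x)\,m(u,x)\,dx\,du .
\]
This proves the first claim. It also shows that $\int_s^\cdot\varphi'(S)dS$ is a square-integrable martingale for every test function $\varphi$. Multiplying It\^o's formula by $\1_A$ and taking expectations yields \eqref{E:fwd}.
\end{proof}

Fix a threshold $\tau\ge0$ and let $A_t=\{V_t>\tau\}$ be the event of being mobile at time $t$. Positive thresholds will only be used for the approximations $V^n$. Let $p(t,\cdot)$ be the density of $\P(A_t,\,S_t\in dx)$. The paths that were mobile at an earlier time $s$ are described by
\[
p_s=[\1_{A_s}],\qquad w_s=a\,[\1_{A_s}V] .
\]
Thus $p_s(s,\cdot)=p(s,\cdot)$, $0\le p_s\le q$ and $0\le w_s\le m$. We measure the effect of switching by
\[
e_s=|p_s-p|+p_s\,\frac{m-w_s}{m},
\]
and the amount of switching by
\[
\omega(s,t)=\P(A_s\triangle A_t)+\inf_{\delta>0}\Big\{\P(A_s,\,V_t\le\delta)+\frac1\delta\,\E[V_t\,;A_s^c]\Big\}\in[0,2].
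\]
Note that $\omega$ depends only on $\tau$ and the law of $V$. The next bound is therefore uniform in the leverage function.

\begin{lemma}\label{L:error}
For every $s$ and a.e.\ $t>s$, we have $\int e_s(t,x)\,dx\le\omega(s,t)$.
\end{lemma}

\begin{proof}
Clearly $\int|p_s-p|(t,x)dx\le\P(A_s\triangle A_t)$. By Lemma \ref{L:fwd}, $m-w_s=a[\1_{A_s^c}V]$. Moving the function $a$ from one factor to the other gives
\[
[\1_{A_s}V]\,(m-w_s)=w_s\,[\1_{A_s^c}V]\le m\,[\1_{A_s^c}V].
\]
Since $p_s\le[\1_{A_s}\1_{\{V\le\delta\}}]+\delta^{-1}[\1_{A_s}V]$, we get
\[
p_s\,\frac{m-w_s}{m}\le[\1_{A_s}\1_{\{V\le\delta\}}]+\delta^{-1}[\1_{A_s^c}V].
\]
Integrate in $x$ and minimize over $\delta$.
\end{proof}

Set
\[
\bar\omega(h)=\frac1h\int_{T_1}^{T_2}\int_s^{(s+h)\wedge T_2}\omega(s,t)\,dt\,ds .
\]
For $\tau=0$ and any $\delta>0$, Markov's inequality gives
\[
\omega(s,t)\le2\,\P(0<V_s\le2\delta)+\P(0<V_t\le\delta)+2\delta^{-1}\E|V_t-V_s| .
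\]
We let $h\to0$ and then $\delta\to0$, or take $\delta=h^{\beta/2}$ under \eqref{Z1}. This shows that, for $\tau=0$,
\begin{equation}\label{E:modulus}
\lim_{h\to0}\bar\omega(h)=0,\qquad\text{and}\qquad\bar\omega(r^2)=O(r^{\beta^2})\ \text{ under }\eqref{Z1}.
\end{equation}

The next two lemmas are deterministic. The first is a local form of the $H^{-1}$ estimate for equations of Stefan type, see \cite{Brezis}. What matters is that its right-hand side is quadratic in the mass.

\begin{lemma}\label{L:energy}
Let $(p,w)$ solve the forward equation from time $s$ on $(0,\infty)$, with $w\le m$ for a continuous function $m$. Let $I=[x_0,x_1]\subset(0,\infty)$ and $m_I(u)=\max\{m(u,x_0),m(u,x_1)\}$. Then
\[
\int_s^t\!\!\int_Ip\,(w-m_I)\,dx\,du\le\frac{|I|}4\Big(\int_Ip(s,x)\,dx\Big)^2 .
\]
\end{lemma}

\begin{proof}
Mollifying $p$, $w$ and $m$ in $x$ preserves the assumptions near $I$, and both sides pass to the limit. We may thus assume that $p$ and $w$ are smooth in $x$ and that $\partial_tp=\frac12\partial_{xx}w$ for a.e.\ time. Let $k(x,y)=(x\wedge y-x_0)(x_1-x\vee y)/|I|\in[0,|I|/4]$ be the Green function of $I$, and put
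\[
\Phi(u)=\int_I\int_Ik(x,y)\,p(u,x)\,p(u,y)\,dx\,dy\ge0 .
\]
Let $\tilde w(u,\cdot)$ be the affine function equal to $w(u,\cdot)$ at $x_0$ and $x_1$. Then $\int_Ik(\cdot,y)\partial_{yy}w(u,y)dy=\tilde w-w$, so $\Phi'=\int_Ip(\tilde w-w)dx$. As $\tilde w\le m_I$ on $I$, the left-hand side is at most $\Phi(s)-\Phi(t)\le\Phi(s)$.
\end{proof}

The second lemma will start the iteration. It says that if the frozen paths carry a definite share of the quadratic variation, then mobile paths are scarce somewhere. The proof uses an instance of the div-curl lemma of Murat and Tartar \cite{Murat}.

\begin{lemma}\label{L:seed}
Given $\Lambda',c_1,f>0$, there are $\delta_*>0$ and $k\in\mathbb N$ with the following property. Let $p,w,m:[0,1]^2\to[0,\Lambda']$ be measurable, with $w\le m$, and let $(p,w)$ solve the forward equation from time $0$ on $(0,1)$. Assume that $|m-\mu|\le c_1/4$ for some $\Lambda'$-Lipschitz function $\mu$, and that
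\[
\iint(m-w)\ge c_1,\qquad\iint p\,(m-w)\le\delta_* .
\]
Then the mean of $p$ over some dyadic square of side $2^{-k}$ is at most $f$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(p^n,w^n,m^n,\mu^n)$ for $\delta_*=1/n$ and $k=n$. Along a subsequence, $\mu^n\to\mu$ uniformly, while $p^n\to p$ and $w^n\to w$ weakly$^*$ in $L^\infty$. The mean of $p$ over every dyadic square is at least $f$, so $p\ge f$ a.e.

We claim that $p^nw^n\to pw$ in distributions. Define
\[
U^n(t,x)=\int_0^x(x-y)\,p^n(0,y)\,dy+\frac12\int_0^tw^n(u,x)\,du .
\]
The functions $U^n$, $\partial_tU^n=w^n/2$ and $\partial_{xx}U^n=p^n$ are uniformly bounded. By interpolation and the Arzel\`a--Ascoli theorem, $U^n$ and $\partial_xU^n$ converge uniformly along a further subsequence. For any $U$ with these bounds, mollification shows that
\[
\partial_tU\,\partial_{xx}U=\partial_x(\partial_tU\,\partial_xU)-\tfrac12\,\partial_t\big((\partial_xU)^2\big)
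\]
in distributions. For $U=U^n$ the right-hand side passes to the limit, which proves the claim.

Now $p^nw^n\ge p^n(\mu^n-c_1/4)-p^n(m^n-w^n)$, and the last term tends to zero in $L^1$. Hence $pw\ge p(\mu-c_1/4)$, and $w\ge\mu-c_1/4$ because $p>0$. It follows that $\limsup_n\iint(m^n-w^n)\le c_1/2$, a contradiction.
\end{proof}

\section{Construction of the surface}\label{S:construction}

We construct smooth functions $\Psi_j$ supported in $\Sigma$, and set
\[
C_n=\bar C+\Psi_0+\dots+\Psi_n,\qquad C=C_\infty .
\]
We write $(q_n,m_n)$ and $(\bar q,\bar m)$ for the pairs $(\partial_{xx},2\partial_t)$ applied to $C_n$ and $\bar C$. The term $\Psi_0$ digs deep wells in the density while hardly changing the local volatility. This makes mobile paths scarce in some region. The terms $\Psi_j$, $j\ge1$, raise $m$ on nested terraces, from which the remaining mobile paths are driven out. In Steps 1--4, $\omega$ and $\bar\omega$ refer to $V$ and $\tau=0$, so all choices depend only on the law of $V$, on $\bar C$ and on $\eta$.

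\medskip
\noindent\textbf{Step 1: location.}
By \eqref{Z0}, \eqref{E:modulus} and Fatou's lemma, there is $t_0\in(T_1,T_2)$ such that $\pi_0=\P(V_{t_0}=0)>0$ and
\begin{equation}\label{E:t0}
\liminf_{n\to\infty}\omega_0(2^{-n})=0,\qquad\text{where }\ \omega_0(r)=r^{-2}\int_{t_0}^{t_0+r^2}\omega(t_0,t)\,dt .
\end{equation}
Choose $X=[x_-,x_+]\subset(0,\infty)$, with dyadic endpoints, such that $\int_{X^c}\bar q(t_0,x)dx\le\pi_0/4$. Choose $\Lambda\ge1$ such that $\bar q,\bar m\in[1/\Lambda,\Lambda]$ on $[T_1,T_2]\times X$, and put
\[
c_0=\frac{\pi_0}{2|X|},\qquad\kappa=\frac{c_0}{16\Lambda}\le\frac1{16}.
\]
All scales $r$ below are negative powers of $2$. An \emph{$r$-box} is a rectangle
\[
[t_0+ir^2,\,t_0+(i+1)r^2]\times[lr,\,(l+1)r],\qquad i,l\in\mathbb Z .
\]
Its \emph{local coordinates} $(u,y)\in[0,1]^2$ are obtained by translating and dividing $(t,x)$ by $(r^2,r)$. The forward equation is invariant under this change of variables. We take $\Sigma=[t_0,t_0+r_0^2]\times X$, where $r_0$ will be fixed in Step 4. It will be so small that $t_0+r_0^2<T_2$ and that $\Sigma$ is a union of $r_0$-boxes.

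\medskip
\noindent\textbf{Step 2: wells.}
It is known that a nearly constant diffusion coefficient can produce a very uneven density \cite{Bauman,FK}. We use the following explicit form of this fact. Let $\chi$ be smooth and non-decreasing, with $\chi=\log\kappa$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. For $\epsilon>0$ let
\[
G(t,x)=\exp\chi\big(\epsilon\log(t^2+x^4)\big),\qquad G(0,0)=\kappa .
\]
Then $G$ is smooth, $\kappa\le G\le1$, and $G-1$ has compact support in $(-1,1)^2$. There is $\varrho\in(0,1)$ such that $G(0,x)=\kappa$ for $|x|\le\varrho$. Differentiating, we see that for $\epsilon$ small enough
\[
(|t|+x^2)\big(|\partial_tG|+|\partial_{xx}G|\big)+2|x\,\partial_xG|\le\frac{\eta}{16\Lambda^2}\,G .
\]
Fix such an $\epsilon$. If $P(t,x)=\frac12(m_*t+q_*x^2)$ with $m_*,q_*\in[0,\Lambda]$, then
\begin{equation}\label{E:well}
|2\partial_t(GP)-m_*G|\le\frac{\eta\,G}{16\Lambda},\qquad|\partial_{xx}(GP)-q_*G|\le\frac{\eta\,G}{16\Lambda}.
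\end{equation}
The same bounds hold with $G(t/r^2,x/r)$ in place of $G$, for any $r>0$.

Next choose $\zeta>0$ and finitely many points $(u_i,y_i)$ with two properties. First, the rectangles $[u_i-\zeta^2,u_i+\zeta^2]\times[y_i-\zeta,y_i+\zeta]$ are disjoint and contained in $(0,1)^2$. Second, the intervals $Y_i=(y_i-\varrho\zeta,y_i+\varrho\zeta)$ cover $[\kappa,1-\kappa]$. This is possible for small $\zeta$, since it requires $O(1/\zeta)$ rectangles of duration $2\zeta^2$. Take smooth $\varphi_i\ge0$ with compact support in $Y_i$, such that $\sum_i\varphi_i\le1$ with equality on $[\kappa,1-\kappa]$, and put
\[
c_1=\frac{c_0}{2\sum_i\|\varphi_i''\|_\infty}.
\]

Let $z=(t_z,x_z)$ run over the points with local coordinates $(u_i,y_i)$ in the $r_0$-boxes of $\Sigma$. Define
\[
G_z=G\Big(\frac{t-t_z}{\zeta^2r_0^2},\frac{x-x_z}{\zeta r_0}\Big),\qquad
\Psi_0=\frac12\sum_z(G_z-1)\big(\bar m(z)(t-t_z)+\bar q(z)(x-x_z)^2\big),
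\]
and $G^*=\prod_zG_z$. The functions $G_z-1$ have disjoint supports, so $\kappa\le G^*\le1$. On the support of $G_z-1$, both $\bar m-\bar m(z)$ and $\bar q-\bar q(z)$ are $O(r_0)$. By \eqref{E:well}, for all small $r_0$,
\begin{equation}\label{E:stage0}
|m_0-\bar mG^*|\le\frac{\eta\,G^*}{8\Lambda},\qquad|q_0-\bar qG^*|\le\frac{\eta\,G^*}{8\Lambda}\qquad\text{on }\Sigma .
\end{equation}
Moreover, in the local coordinates of each $r_0$-box of $\Sigma$, the function $m_0$ is $\Lambda'$-Lipschitz, for a constant $\Lambda'\ge2\Lambda$ that does not depend on $r_0$.

\medskip
\noindent\textbf{Step 3: terraces.}
Let $\eps_j=2^{-n_j}$, where $n_1\ge3$ is an integer and $n_{j+1}=\lfloor3n_j/2\rfloor$. Then
\begin{equation}\label{E:eps}
\eps_j^{3/2}\le\eps_{j+1}\le\eps_j^{4/3}.
\end{equation}
Consider scales $r_1\le r_0$ and $r_{j+1}\le\eps_jr_j$. The boxes of \emph{level} $1$ are the $r_1$-boxes of $\Sigma$. The \emph{core} $R^\circ$ of a box $R$ of level $j$ is the set $[2\eps_j,1-2\eps_j]^2$ in local coordinates. It is tiled by $r_{j+1}$-boxes, and these are the boxes of level $j+1$.

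Let $\phi_j:[0,1]\to[0,1]$ be smooth, with compact support in $(0,1)$, equal to $1$ on $[\eps_j,1-\eps_j]$, and with $i$-th derivative bounded by an absolute constant times $\eps_j^{-i}$ for $i\le3$. On each box of level $j$ set
\[
\Psi_j=\tfrac12\,\eps_j^5\,r_j^2\;u\,\phi_j(u)\,\phi_j(y),
\]
and set $\Psi_j=0$ elsewhere. On such a box,
\begin{equation}\label{E:terrace}
2\partial_t\Psi_j=\eps_j^5\,\phi_j(y)\qquad\text{for }u\in[\eps_j,1-\eps_j].
\end{equation}
For an absolute constant $c_2$ we have
\begin{equation}\label{E:bounds}
|2\partial_t\Psi_j|\le c_2\eps_j^4,\qquad|\partial_{xx}\Psi_j|\le c_2\eps_j^3,\qquad
|\nabla\partial_t\Psi_j|+|\nabla\partial_{xx}\Psi_j|\le c_2\eps_j^2r_j^{-2}.
\end{equation}
Using \eqref{E:eps}, fix $n_1$ so large that
\begin{equation}\label{E:n1}
\sum_j\eps_j\le\frac1{28},\qquad
c_2\sum_j\eps_j^3\le\min\Big\{\frac{c_1}4,\frac{\eta\kappa}{8\Lambda}\Big\},\qquad
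c_2\sum_{i>j}\eps_i^4\le\frac{\eps_j^5}2\quad(j\ge1).
\end{equation}
This choice does not involve the scales $r_j$.

\medskip
\noindent\textbf{Step 4: scales.}
Let $\delta_*$ and $k$ be given by Lemma \ref{L:seed} for $\Lambda'$, $c_1$ and $f=\eps_1^{16}/4$. By \eqref{E:t0}, we can fix $r_0$, small enough for Steps 1 and 2, such that
\begin{equation}\label{E:r0}
\frac{4\Lambda}{\pi_0}\,\omega_0(r_0)<\min\Big\{\frac{\delta_*}{2\Lambda},\,4^{-k}f\Big\}.
\end{equation}
Put $v=4^{-k}r_0^3/2$. By \eqref{E:modulus}, we can then fix $r_1\le2^{-k}r_0$ and $r_{j+1}\le\eps_jr_j$ such that, for all $j\ge1$,
\begin{equation}\label{E:rj}
12\Lambda\,\bar\omega(r_j^2)+4\Lambda\Lambda'|\Sigma|\,\frac{r_j}{r_0}<v\,\eps_j^{31}.
\end{equation}
Under \eqref{Z1} we take $r_j=2^{-k'}\eps_j^N$, with $N=\lceil31/\beta^2\rceil$ and $k'$ a large integer. By \eqref{E:modulus} and \eqref{E:eps}, this meets all the requirements.

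\begin{proof}[Proof of Theorem \ref{T:main}(i) and (iii)]
By \eqref{E:bounds}, the series $\sum_j\Psi_j$ converges uniformly together with its derivatives $\partial_t$ and $\partial_{xx}$. By \eqref{E:stage0} and \eqref{E:n1}, for $0\le n\le\infty$,
\begin{equation}\label{E:ratio}
\Big|\frac{m_n}{\bar mG^*}-1\Big|\le\frac\eta4,\qquad\Big|\frac{q_n}{\bar qG^*}-1\Big|\le\frac\eta4\qquad\text{on }\Sigma .
\end{equation}
In particular $q_n$ and $m_n$ are continuous and positive. Since $C_n-\bar C$ is supported in $\Sigma$, the density $q_n(t,\cdot)$ has mass one, mean $S_0$ and call prices $C_n(t,\cdot)$. Hence $C_n$ is regular, \eqref{E:ratio} gives (i), and $\sigma_n-\sigma\to0$ uniformly.

Under \eqref{Z1} we have $2N\gamma\le1$. By \eqref{E:bounds}, the $\gamma$-H\"older norms of $\partial_t\Psi_j$ and $\partial_{xx}\Psi_j$ are $O(\eps_j^2r_j^{-2\gamma})=O(\eps_j)$, hence summable. This gives (iii) and the convergence of $\sigma_n-\sigma$ in H\"older norm.
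\end{proof}

The next lemma is the main step. It shows that mobile paths are very scarce on a set whose measure does not shrink with the level.

\begin{lemma}\label{L:main}
Let $J\ge1$ be an integer and $J\le n\le\infty$. Consider any factor calibrated to $C_n$ and any threshold $\tau$, and use the notation of Section \ref{S:mobile} for them. Assume that $\P(A_{t_0}^c)>3\pi_0/4$, and that their function $\omega$ satisfies \eqref{E:r0}, and \eqref{E:rj} for $j<J$. Let $E_j$ be the union of the boxes of level $j$ over which the mean of $p$ is at most $\eps_j^{16}$. Then $|E_J|\ge v/2$.
\end{lemma}

\begin{proof}
Write $(q,m)$ for $(q_n,m_n)$. By \eqref{E:ratio}, $q,m\le2\Lambda G^*\le2\Lambda$ on $\Sigma$.

\emph{The first level.} We show that $|E_1|\ge v$. Since $q(t_0,\cdot)=\bar q(t_0,\cdot)$, the frozen density $(q-p)(t_0,\cdot)$ is at most $\Lambda$ on $X$, and its integral over $X$ is at least $\pi_0/2=c_0|X|$. Its mean is therefore at least $c_0/2$ on the initial side of a proportion at least $c_0/(2\Lambda)$ of the $r_0$-boxes of $\Sigma$. By Lemma \ref{L:error}, the mean of $e_{t_0}$ over $\Sigma$ is at most $\omega_0(r_0)/|X|$. So one of these boxes satisfies, in its local coordinates,
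\begin{equation}\label{E:seedbox}
\int_0^1(q-p_{t_0})(0,y)\,dy\ge\frac{c_0}2,\qquad\iint e_{t_0}\le\frac{4\Lambda}{\pi_0}\,\omega_0(r_0).
\end{equation}
We work in these coordinates. By Lemma \ref{L:fwd} with $A=A_{t_0}^c$, the pair $(q-p_{t_0},m-w_{t_0})$ solves the forward equation. Test it with $\varphi_i$ between times $0$ and $u_i$, and sum over $i$. At the bottom of the wells we have $q(u_i,\cdot)\le2\Lambda\kappa$ on $Y_i$, so
\[
\frac{c_0}2-2\kappa\Lambda\le\sum_i\int\varphi_i\,(q-p_{t_0})(0,\cdot)
\le2\kappa\Lambda+\frac12\sum_i\|\varphi_i''\|_\infty\iint(m-w_{t_0}).
\]
As $4\kappa\Lambda=c_0/4$, this says that $\iint(m-w_{t_0})\ge c_1$. Moreover $|m-m_0|\le c_1/4$ by \eqref{E:n1}, and $\iint p_{t_0}(m-w_{t_0})\le2\Lambda\iint e_{t_0}\le\delta_*$ by \eqref{E:r0}.

Lemma \ref{L:seed}, with $\mu=m_0$, now gives a dyadic square of side $2^{-k}$ over which $p_{t_0}$ has mean at most $f$. By \eqref{E:r0} and \eqref{E:seedbox}, the mean of $p$ over this square is at most $2f=\eps_1^{16}/2$. In the original coordinates the square has measure $2v$ and is tiled by boxes of level $1$. Markov's inequality gives $|E_1|\ge v$.

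\emph{From level $j$ to level $j+1$.} Let $j<J$, and write $\eps=\eps_j$ and $r=r_j$. Let $R=[t_R,t_R+r^2]\times I$ be one of the boxes that form $E_j$, and put
\[
D=[t_R+\eps r^2,\,t_R+2\eps r^2],\qquad t_R'=t_R+(1-2\eps)r^2 .
\]
For $1\le i<j$, the box $R$ lies in a core of level $i$, so $2\partial_t\Psi_i$ is constant on $R$ by \eqref{E:terrace}. The terms $2\partial_t\Psi_i$ with $i>j$ vanish on $R\setminus R^\circ$, and their absolute values add up to at most $\eps^5/2$ by \eqref{E:n1}. The function $m_0(t,\cdot)$ varies by at most $\Lambda'r/r_0$ on $I$. Using \eqref{E:terrace} for the term of level $j$, we obtain
\begin{equation}\label{E:gap}
m-m_I\ge\frac{\eps^5}2\,\1_{R^\circ}-\Lambda'\frac r{r_0}\qquad\text{on }[t_R+\eps r^2,\,t_R']\times I .
\end{equation}

Define
\[
\mathcal E_R=\frac3{|D|}\int_D\int_s^{t_R'}\!\!\int_Ie_s(t,x)\,dx\,dt\,ds .
\]
By Markov's inequality, applied twice, there is $s\in D$ such that
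\[
\int_Ip(s,x)\,dx\le\frac3{|D|}\iint_Rp\le3\eps^{15}r,\qquad\int_s^{t_R'}\!\!\int_Ie_s\le\mathcal E_R .
\]
Multiply \eqref{E:gap} by $p_s$ and integrate over $[s,t_R']\times I$, which contains $R^\circ$. Split $m-m_I=(w_s-m_I)+(m-w_s)$. By Lemma \ref{L:energy}, the first part contributes at most $\frac r4(3\eps^{15}r)^2=\frac94\eps^{30}|R|$. The second part and the cost of replacing $p_s$ by $p$ on $R^\circ$ are together at most $2\Lambda\mathcal E_R$, by the definition of $e_s$. Hence
\[
\frac{\eps^5}2\iint_{R^\circ}p\le\frac94\,\eps^{30}|R|+2\Lambda\,\mathcal E_R+2\Lambda\Lambda'\frac r{r_0}\,|R| .
\]
The boxes have disjoint interiors, so Lemma \ref{L:error} gives $\sum_R\mathcal E_R\le3\eps^{-1}\bar\omega(r^2)$. Let $E_j^\circ$ be the union of the cores of the boxes of $E_j$. Summing over $R$ and using \eqref{E:rj}, we find
\[
\iint_{E_j^\circ}p\le\eps^{25}\big(5|E_j|+v\big).
\]

The set $E_j^\circ$ has measure at least $(1-8\eps)|E_j|$ and is tiled by boxes of level $j+1$. On those that are not part of $E_{j+1}$, the mean of $p$ exceeds $\eps_{j+1}^{16}\ge\eps^{24}$. Their total measure is therefore at most $\eps(5|E_j|+v)$, and
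\[
|E_{j+1}|\ge(1-13\eps_j)\,|E_j|-\eps_jv .
\]
By induction and \eqref{E:n1}, $|E_J|\ge v\big(1-14\sum_{j<J}\eps_j\big)\ge v/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:blowup} and of Theorem \ref{T:main}(ii)]
It remains to prove \eqref{E:blowup}. Let $\tau_n^2$ be the supremum in \eqref{E:conv}, with $\tau_n\ge0$. We use the threshold $\tau_n$ for $V^n$, and mark the corresponding objects with a superscript $n$. For every $t\in[T_1,T_2]$,
\[
\P\big(A^n_t\triangle\{V_t>0\}\big)\le\P(|V_t^n-V_t|>\tau_n)+\P(0<V_t\le2\tau_n)\to0 .
\]
Together with \eqref{E:conv}, this gives $\P((A^n_{t_0})^c)\to\pi_0$ and $\limsup_n\omega^n(s,t)\le\omega(s,t)$ for all $s,t$. We have $\omega^n\le2$, and the inequalities \eqref{E:r0} and \eqref{E:rj} are strict. By Fatou's lemma, for each fixed $J$ the assumptions of Lemma \ref{L:main} hold for all large $n$. For these $n$,
\[
|E^n_J|\ge\frac v2,\qquad\iint_{E_J^n}p^n\le\eps_J^{16}|\Sigma| .
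\]
For any $M>0$ we have $V^n_t\le\tau_n+M\1_{A^n_t}+(V^n_t-M)^+$, and therefore
\[
\limsup_{n\to\infty}\iint_{E^n_J}[V^n]\le M\eps_J^{16}|\Sigma|+\int_{T_1}^{T_2}\E[(V_t-M)^+]\,dt .
\]
The right-hand side can be made arbitrarily small by choosing first $M$ and then $J$ large. On the other hand, Lemma \ref{L:fwd} and \eqref{E:ratio} give
\[
[V^n]\ge\frac{\kappa}{2\Lambda\,x_+^2\,b^2}\qquad\text{a.e.\ on }\Sigma\cap\{|\ell_n|\le b\}.
\]
So $\limsup_n|E^n_J\cap\{|\ell_n|\le b\}|$ is arbitrarily small for large $J$. This proves \eqref{E:blowup} with $c_*=v/2$.
\end{proof}

\section{Application: the rough Heston model}\label{S:rough}

Let $K$ and $g_0$ be as in \eqref{E:rough}. We allow any $V_0\ge0$ and any $\theta\in L^2_{\rm loc}(\R_+)$ such that
\[
\vartheta(ds)=V_0L(ds)+\theta(s)\,ds
\]
is a nonnegative measure. Then $g_0=K*\vartheta$ is an admissible input curve by \cite[Example 2.2(ii)]{AE}. By \cite[Theorems 2.1 and 2.3]{AE}, equation \eqref{E:V} has a nonnegative continuous weak solution $V$, which is unique in law and has locally bounded moments of all orders.

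\begin{theorem}\label{T:rough}
For every $\alpha\in(\frac12,1)$ there is $\beta\in(0,1]$ such that $V$ satisfies \eqref{Z0} and \eqref{Z1}, for all $\lambda\ge0$, $\nu>0$, all $g_0$ as above and all $0<T_1<T_2$. Hence Theorems \ref{T:main} and \ref{T:blowup} apply.

In particular, let $\bar\sigma>0$ be a constant and $\eta\in(0,1)$. There is a function $\sigma$, H\"older continuous of order $\beta^2/64$ and with $|\sigma/\bar\sigma-1|\le\eta$, such that for every $\rho\in[-1,1]$ and every Borel $\ell$, no weak solution of \eqref{E:S}--\eqref{E:V} has the call prices of the local volatility model $\sigma$. For this $\sigma$, the system \eqref{E:V}, \eqref{E:MKV} has no weak solution on $[0,T_2]$.
\end{theorem}

A solution of \eqref{E:MKV} is understood to have a nonzero denominator $dt\otimes\P$-a.e., so that the equation is defined.

\begin{proof}
Locally in time, $\int_0^hK^2$ and $\int(K(\cdot+h)-K)^2$ are $O(h^{2\alpha-1})$. The Cauchy--Schwarz inequality, It\^o's isometry and the moment bounds then give $\E|V_t-V_s|\le c|t-s|^{\alpha-1/2}$ on $[0,T_2]$. Lemma \ref{L:small} provides \eqref{Z0} and the other half of \eqref{Z1}, with $\beta=\min\{\beta_0,\alpha-\frac12\}$. The second claim is Theorem \ref{T:main} for the Black--Scholes surface.

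Finally, suppose that $S$ solves \eqref{E:MKV}. The conditional expectation of $d\langle\log S\rangle_t/dt$ given $S_t$ is then $\sigma^2(t,S_t)$, which is bounded. By the mimicking theorem \cite[Corollary 3.7]{BS} and uniqueness in law for the local volatility diffusion, $S$ has the same marginals as that diffusion. This has just been excluded.
\end{proof}

\begin{remark}[The variance vanishes on no interval]
If a factor vanishes on a whole time interval with positive probability, the corresponding paths of $S$ cannot move, and counterexamples are easy to find. This does not happen when $\vartheta$ charges every interval, for instance when $V_0>0$ and $\theta\ge0$. Indeed, by \cite[Lemma B.1]{AE},
\begin{equation}\label{E:Z}
Z_t:=\int_0^t\big(-\lambda V_s\,ds+\nu\sqrt{V_s}\,dW_s\big)=(L*V)_t-\vartheta([0,t]).
\end{equation}
On an interval of zeros of $V$, the left-hand side would be constant and the right-hand side strictly decreasing.
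\end{remark}

\begin{example}
The general theorems also cover the following situations.
\begin{enumerate}[(i)]
\item \emph{Floors and multi-factor models.} Condition \eqref{E:conv} holds for $V^n=V+1/n$. It also holds for the multi-factor approximations of \cite{AE2}: they converge in law to $V$ in the uniform topology with bounded second moments, and one applies Skorokhod's representation. Any leverage functions that calibrate these models to $C$ satisfy \eqref{E:blowup}, so no subsequence converges in measure to a finite limit.
\item \emph{Smooth surfaces.} Take $V^n=V$ and the smooth surfaces $C_n$ in Theorem \ref{T:blowup}. It follows that, even for smooth local volatilities, no $L^p(\Sigma)$ norm of a rough Heston leverage function obeys an a priori bound depending only on ellipticity and on the $\gamma$-H\"older norm, unless calibration already fails for all but finitely many $C_n$.
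\item \emph{Other rough kernels.} Let $K$ be completely monotone, satisfy condition $(H_0)$ of \cite{AE}, and be regularly varying at zero with index in $(-\frac12,0)$. Let $g_0=V_0+K*\theta$ with constants $V_0,\theta\ge0$. By \cite[Theorem 1.6]{FGW}, $\P(V_t=0)>0$ for all small $t>0$. Theorem \ref{T:main}(i)--(ii) therefore applies whenever $T_1$ is small enough.
\end{enumerate}
\end{example}

\appendix
\section{Small values of the rough variance}\label{A:small}

The atom in the next lemma is due to \cite{BJ,FGW}. We need in addition a polynomial bound on the mass near the atom. We obtain it by linearizing the Riccati equation around its self-similar singular solution, an idea used for super-Brownian motion in \cite{MMP}.

\begin{lemma}\label{L:small}
In the setting of Section \ref{S:rough}, $\P(V_t=0)>0$ for a.e.\ $t>0$. There is $\beta_0>0$, depending only on $\alpha$, such that for every $T>0$
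\[
\int_0^T\P(0<V_t\le\delta)\,dt=O(\delta^{\beta_0}),\qquad\delta\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Reduction.} Let $V$ solve \eqref{E:V} with $\lambda=0$, and let $\lambda'>0$. By \eqref{E:Z}, $Z_t\ge-\vartheta([0,T])$ on $[0,T]$. The stochastic exponential of $-\lambda'Z/\nu^2$ is therefore positive and bounded on $[0,T]$. By Girsanov's theorem and uniqueness in law, it turns $V$ into the solution with parameter $\lambda'$. So we may assume $\lambda=0$. Multiplying $V$ by $2/\nu^2$, we may also assume $\nu^2=2$.

\emph{The Riccati equation.} By \cite[Theorem 2.3]{AE}, for $u>0$ the equation $\psi_u=uK-K*\psi_u^2$ has a unique solution in $L^2_{\rm loc}$. Since $g_0=K*\vartheta$, the transform formula of that theorem reads
\begin{equation}\label{E:laplace}
\E[e^{-uV_t}]=\exp\big(-(\psi_u*\vartheta)(t)\big)\qquad\text{for a.e.\ }t .
\end{equation}
Apply this with $\vartheta(ds)=n\1_{[0,1/n]}(s)ds$ and let $n\to\infty$. We find that $\psi_u$ is nonnegative and non-decreasing in $u$, a.e.\ in $t$. The equation then gives $\psi_u\le uK$. By uniqueness,
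\begin{equation}\label{E:scaling}
\psi_{uR^{2\alpha-1}}(t)=R^\alpha\psi_u(Rt),\qquad R>0 .
\end{equation}
Hence $F(t)=t^\alpha\psi_1(t)$ has a non-decreasing version. It has a limit $F_\infty\in(0,\infty]$ at infinity, and $t^\alpha\psi_2(t)$ has the same limit.

Taking Laplace transforms in the equation gives
\[
z^\alpha\int_0^\infty e^{-zt}\psi_u\,dt=u-\int_0^\infty e^{-zt}\psi_u^2\,dt,\qquad z>0 .
\]
Thus $\int\psi_u^2\le u$. By the Cauchy--Schwarz inequality the left-hand side is $O(z^{\alpha-1/2})$ as $z\to0$. So $\int\psi_u^2=u$, and
\begin{equation}\label{E:identity}
z^\alpha\int_0^\infty e^{-zt}\psi_u(t)\,dt=\int_0^\infty(1-e^{-zt})\,\psi_u(t)^2\,dt .
\end{equation}

\emph{The atom.} For $z=1$ and $u=R^{2\alpha-1}$, identity \eqref{E:identity} becomes
\[
\int_0^\infty e^{-t}t^{-\alpha}F(Rt)\,dt=\int_0^\infty(1-e^{-t})\,t^{-2\alpha}F(Rt)^2\,dt .
\]
Since $F$ is monotone, the left-hand side is at most a constant times $\int_1^\infty e^{-t}F(Rt)dt$. By Cauchy--Schwarz, it is then at most a constant times the square root of the right-hand side. Both sides are thus bounded in $R$. Letting $R\to\infty$, we get $F_\infty<\infty$ and
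\begin{equation}\label{E:const}
F_\infty\,Q(1-\alpha)=1,\qquad\text{where }\ Q(s)=\frac1{\Gamma(s)}\int_0^\infty(1-e^{-y})\,y^{s-\alpha-1}dy,\quad0<s<\alpha .
\end{equation}
In particular $\psi_u(t)\le F_\infty t^{-\alpha}$ for all $u$. The convolution of this bound with $\vartheta$ is finite a.e., so \eqref{E:laplace} gives $\P(V_t=0)>0$ for a.e.\ $t$.

\emph{The rate.} By \eqref{E:const} and the continuity of $Q$, there are $s\in(0,1-\alpha)$ and $t_1>0$ such that
\[
Q(s)\,t^\alpha(\psi_1+\psi_2)(t)\ge\tfrac32,\qquad t\ge t_1 .
\]
Let $\Delta=\psi_2-\psi_1\in[0,2K]$. Subtract \eqref{E:identity} for $u=1$ from the same identity for $u=2$, multiply by $z^{s-\alpha-1}$, and integrate over $z>\epsilon$. With $H_\epsilon(t)=t^{-s}\int_{\epsilon t}^\infty y^{s-1}e^{-y}dy$, we obtain
\[
\int_0^\infty\Delta\,H_\epsilon\,dt
=\int_0^\infty(\psi_1+\psi_2)\,\Delta\;t^{\alpha-s}\int_{\epsilon t}^\infty(1-e^{-y})\,y^{s-\alpha-1}dy\,dt .
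\]
The left-hand side is finite because $\Delta\le2K$ and $s<\alpha$. The ratio of $(1-e^{-y})y^{s-\alpha-1}$ to $y^{s-1}e^{-y}$ is $(e^y-1)y^{-\alpha}$, which is increasing. The ratio of their integrals over $(\epsilon t,\infty)$ is therefore at least $Q(s)$. So the right-hand side is at least $\frac32\int_{t_1}^\infty\Delta H_\epsilon\,dt$, which gives
\[
\int_{t_1}^\infty\Delta\,H_\epsilon\,dt\le2\int_0^{t_1}\Delta\,H_\epsilon\,dt\le4\,\Gamma(s)\int_0^{t_1}K(t)\,t^{-s}\,dt .
\]
Letting $\epsilon\to0$ yields $\int_0^\infty t^{-s}\Delta\,dt<\infty$. By \eqref{E:scaling}, with $u=R^{2\alpha-1}$,
\[
\int_0^T(\psi_{2u}-\psi_u)\,dt=R^{\alpha-1}\int_0^{RT}\Delta\,dt=O(u^{-\beta_0}),\qquad\beta_0=\frac{1-\alpha-s}{2\alpha-1}>0 .
\]
Now \eqref{E:laplace} gives $\int_0^T\E[e^{-uV_t}-e^{-2uV_t}]dt=O(u^{-\beta_0})$. Summing over $u,2u,4u,\dots$, we get $\int_0^T\E[e^{-uV_t};V_t>0]\,dt=O(u^{-\beta_0})$. It remains to take $u=1/\delta$.
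\end{proof}

\end{document}
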